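\documentclass[reqno]{amsart}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\providecommand{\mean}[1]{\bigl\langle#1\bigr\rangle}
\providecommand{\ov}[1]{\overline{#1}}

\begin{document}
\title[Linear P\'olya urns on infinite graphs]{A convergence theorem and its applications to\\linear P\'olya urns on infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an infinite Cayley graph or, more generally, an infinite unimodular transitive graph. Each vertex rings at rate 1 and adds a ball to one of its edges, chosen with probability proportional to the number $N_e(t)$ of balls already there. This is the WARM with linear reinforcement, the critical case between the weak and the strong regimes. It is shown that
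\begin{equation*}
\frac{N_e(t)}{t}\overset{a.s.}\longrightarrow\chi_e>0\quad\text{for each edge }e,\qquad\sum_{e\ni v}\chi_e=2\quad\text{for each vertex }v.
\end{equation*}
The limit is the entropy projection of an i.i.d. exponential field. It is constant on $\mathbb{Z}$ and random on $\mathbb{Z}^d$ for $d\geq 2$, and a conditional CLT holds along even cycles. When the roles of vertices and edges are exchanged, the normalized weights converge a.s. to half the degree. Both results follow from a single criterion for the normalized weights to be quasi-martingales.
\end{abstract}

\maketitle

\section{Introduction and motivations}\label{intro}

When several P\'olya urns have some colors in common, each draw affects the neighboring urns, and the martingale behind the classical theory is lost. On a finite network, stochastic approximation makes up for this loss. On an infinite network much less is known, especially for linear reinforcement. This paper is concerned with the latter case.

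Let $G=(V,\mathcal{E})$ be a graph of bounded degree and let $\alpha>0$. Two models are commonly considered.

In the {\em WARM} of \cite{HHKR} and \cite{HHK}, each edge starts with one ball and the vertices carry independent Poisson clocks of rate 1. When $v$ rings, a ball is added to an edge $e\ni v$ chosen with probability proportional to $N_e^\alpha$, where $N_e$ is the current number of balls on $e$. In the {\em graph-based P\'olya urn}, the balls lie on the vertices and the clocks on the edges. When $e$ rings, a ball is added to an endpoint $v$ of $e$ chosen with probability proportional to $N_v^\alpha$. This is the continuous time version of the model in \cite{BBCL}.

For finite $G$, the linear graph-based urn is analyzed in \cite{BBCL}, \cite{CL}, \cite{L}. For infinite $G$, the available results concern $\alpha\neq 1$. If $\alpha$ is large, the edges reinforced by the WARM form finite clusters; see \cite{HHK}. If $\alpha<1$, one expects a positive deterministic limit. For the WARM, this is proved in \cite{CH} when $\alpha<1/2$, and the weak regime is taken further in the recent paper \cite{Q}. The latter also reports a convergence theorem of Angel, Hermon and Yao for weakly reinforced graph-based urns on trees.

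The case $\alpha=1$ is critical, since the equilibria are no longer isolated. For the WARM on $\mathbb{Z}^d$, every assignment of weights to the edges with sum 2 at each vertex is an equilibrium. Thus, two questions arise. Do the normalized weights converge? Does every edge keep a positive share of the balls? The belief that no edge is lost under linear reinforcement is recorded in Section 1 of \cite{KMS}. It is also mentioned there that Holmes and Kleptsyn have announced a linear model with a deterministic limit on some graphs. We have not seen their manuscript, nor that of Angel, Hermon and Yao, and our statements with a deterministic limit may overlap with them. To our knowledge, both questions were open for the WARM on $\mathbb{Z}^2$.

We answer both questions in the affirmative, for both models, on every infinite unimodular transitive graph. This class includes all infinite Cayley graphs, whether amenable or not. For the WARM, Corollary \ref{warm} gives
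\begin{equation*}
\frac{N_e(t)}{t}\overset{a.s.}\longrightarrow\chi_e>0\quad\text{and}\quad E\Bigl\lvert\frac{N_e(t)}{t}-\chi_e\Bigr\rvert=\text{O}\bigl((\log t)^{-\delta}\bigr)
\end{equation*}
for some $\delta>0$, and it identifies $\chi$ through a variational problem. By Corollary \ref{clt}, $\chi$ is random as soon as $G$ has an even cycle. For the graph-based urn, instead, $N_v(t)/t$ converges a.s. to half the degree (Corollary \ref{graph}). This is true even if $G$ is bipartite, in which case there is a whole segment of equilibria.

Our approach has a parallel in the treatment of randomly reinforced urns by Berti, Crimaldi, Pratelli and Rigo \cite{BCPR}. In their urns all colors have the same mean reinforcement, so that the equilibria are not isolated either. They show that the proportion of a color is a quasi-martingale, namely a martingale plus a summable drift, and that the distance of the martingale from its limit is conditionally Gaussian of order $n^{-1/2}$. Analogues of these two steps appear here in reverse order. A bound on the tail (Lemma \ref{tail}) allows us to replace the martingale part of each color by its limit $W_i$. What is left is a convex minimization problem in the i.i.d. environment $(W_i)$. Our main result (Theorem \ref{main}) states that the drift is summable whenever this static problem has good approximate solutions.

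Several ideas are borrowed. The embedding of Lemma \ref{tail} goes back to \cite{AK}. The function $H$ in the proof of Theorem \ref{main} is a per-site version of the Lyapunov function of \cite{BBCL}. The identification of the limit follows the geometry of relative entropy in \cite{Cs}. The combination of a massive equation with a variance inequality, used in the Appendix, comes from quantitative stochastic homogenization; see \cite{GO}. Unlike in \cite{GO}, however, our equation is nonlinear and not uniformly elliptic.

\section{Urn networks}\label{prel}

From now on, $\alpha=1$ and $G$ is an infinite, connected, simple, vertex-transitive graph of degree $\Delta<\infty$. We fix $o\in V$ and write $\abs{v}$ for the distance from $o$ to $v$. We assume $G$ {\em unimodular}, that is,
\begin{equation*}
\sum_vm(o,v)=\sum_vm(v,o)
\end{equation*}
for each $m:V\times V\rightarrow[0,\infty]$ invariant under the automorphisms of $G$. Every Cayley graph has this property; see Chapter 8 of \cite{LP}. The letters $c,\,C$ denote positive constants, not depending on time, which may change from line to line.

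The two models are treated together. In the WARM, the {\em colors} are the edges and the {\em urns} are the vertices. In the graph-based urn, it is the other way around. We write $i$ for a color, $a$ for an urn, and $i\sim a$ if they are incident. Each urn has $p$ colors and each color is in $q$ urns, where $(p,q)$ is $(\Delta,2)$ in the first model and $(2,\Delta)$ in the second. Thus, $N_i(0)=1$ and $N_i$ increases by 1 at rate
\begin{equation*}
N_i\,\sum_{a\sim i}\frac{1}{S_a},\quad\text{where }S_a=\sum_{j\sim a}N_j.
\end{equation*}
Since the degree is bounded, a.s. only finitely many rings can influence a given color in a bounded time. Hence the process $N=(N_i(t))$ is well defined, and its law is invariant under automorphisms.

A {\em field} is a family $f=(f_x)$ of real measurable functions of $N$, indexed by $V$ or by $\mathcal{E}$, such that $f_{\gamma x}(\gamma N)=f_x(N)$ a.s. for each automorphism $\gamma$. Define
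\begin{equation*}
\mean{f}=Ef_o\,\text{ for a vertex field},\qquad\mean{f}=\frac{1}{\Delta}\sum_{e\ni o}Ef_e\,\text{ for an edge field},
\end{equation*}
and $\norm{f}=\mean{f^2}^{1/2}$. In both cases, $E\abs{f_x}\leq\Delta\mean{\abs{f}}$ for all $x$. A bar denotes the average over the incident objects: if $f$ is a color field and $\eta$ an urn field,
\begin{equation*}
\ov{f}_a=\frac{1}{p}\sum_{i\sim a}f_i\quad\text{and}\quad\ov{\eta}_i=\frac{1}{q}\sum_{a\sim i}\eta_a.
\end{equation*}
By unimodularity,
\begin{equation}\label{adj}
\mean{f\,\ov{\eta}}=\mean{\ov{f}\,\eta}
\end{equation}
whenever $f,\,\eta$ are both non negative or both square integrable. In particular, averaging preserves the mean and does not increase the norm.

It is convenient to use the time $s=\log(1+qt/p)$. In what follows, $s$ and $t$ are always linked in this way, and $\mathcal{G}_s$ is the $\sigma$-field generated by $N$ up to time $t$. Let
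\begin{equation*}
X_i(s)=e^{-s}N_i(t),\qquad Y_a(s)=\frac{1}{\ov{X}_a(s)}-1,\qquad\phi_a(s)=\int_0^sY_a(r)\,dr.
\end{equation*}
In the time $s$, the jump rate of $N_i$ is $N_i(1+\ov{Y}_i)$. Accordingly,
\begin{equation}\label{doob}
X_i(s)-\int_0^sX_i(r)\,\ov{Y}_i(r)\,dr\quad\text{is a martingale}.
\end{equation}

We close this section with two lemmas. The second is the tail estimate mentioned in Section \ref{intro}.

\begin{lem}\label{mom}
One has $\mean{X(s)}=1$ for all $s$, and $\sup_s\mean{\ov{X}(s)^k}<\infty$ for each real $k$. Moreover, letting
\begin{equation*}
g(s)^2=\mean{Y(s)}=\mean{(\ov{X}(s)-1)^2/\,\ov{X}(s)},\qquad g\geq 0,
\end{equation*}
one has $\norm{Y(s)}+\norm{\ov{X}(s)-1}\leq C\bigl(g(s)+e^{-s}\bigr)$.
\end{lem}
\begin{proof}
By \eqref{adj}, $\frac{d}{ds}\mean{N}=\mean{N(1+\ov{Y})}=\mean{\ov{N}/\ov{X}}=e^s$. Hence $\mean{X}=1$, and the two expressions for $g^2$ agree.

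Next, $S_a(t)-p$ is at least the number of rings of $a$, and at most the number of rings of the urns having a color in common with $a$. These are Poisson variables with means $t$ and at most $pqt$. Thus, the positive moments of $\ov{X}_a$ are bounded and, for a suitable $c$,
\begin{equation*}
P\bigl(\ov{X}_a(s)\notin[c,1/c]\bigr)\leq Ce^{-ct}.
\end{equation*}
Since $\ov{X}_a\geq e^{-s}$, the negative moments are bounded too. If $\ov{X}_a\in[c,1/c]$, both $Y_a^2$ and $(\ov{X}_a-1)^2$ are at most $c^{-1}(\ov{X}_a-1)^2/\ov{X}_a$. On the complementary event, apply the Cauchy-Schwarz inequality and the moment bounds.
\end{proof}

\begin{lem}\label{tail}
The limits $W_i=\lim_sX_i(s)\,e^{-\ov{\phi}_i(s)}$ exist a.s. and are i.i.d. standard exponential. Define
\begin{equation*}
\xi_i(s)=W_i\,e^{\ov{\phi}_i(s)}.
\end{equation*}
Conditionally on $\mathcal{G}_s$, the variables $e^s\xi_i(s)$ are independent and Gamma distributed, with shapes $N_i(t)$ and scale 1. In particular,
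\begin{equation}\label{close}
E\bigl(\xi_i(s)\mid\mathcal{G}_s\bigr)=X_i(s)\quad\text{and}\quad\norm{\xi(s)-X(s)}=e^{-s/2}.
\end{equation}
\end{lem}
\begin{proof}
Let $U_i(s)=s+\ov{\phi}_i(s)=\int_0^s(1+\ov{Y}_i)\,dr$. By the strong law for the clocks, each $\ov{X}_a$ is a.s. bounded in $s$. So, $U_i$ increases strictly and continuously to $\infty$.

We recall a theorem of Meyer \cite{M}: counting processes with no common jumps, whose compensators are continuous and diverge, become independent unit Poisson processes when each is time changed by its own compensator. The compensator of $N_i-1$ is $\int N_i\,dU_i$. Therefore, when $N_i$ is read in the time $U_i$ for each $i$, one obtains independent Yule processes of rate 1. The same argument, applied after time $s$ and conditionally on $\mathcal{G}_s$, gives independent Yule processes started from $N_i(t)$.

Finally, a Yule process started from $n$, multiplied by $e^{-u}$ at time $u$, converges a.s. to a Gamma variable with shape $n$ and scale 1; see Chapter III of \cite{AN}. Such a variable has mean and variance $n$, and this yields \eqref{close}.
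\end{proof}

\section{Main result}\label{mainsec}

Let $h(z)=z-1-\log z$ for $z>0$, so that $h\geq 0$ and $\abs{\log z}\leq h(z)+1$. For each urn field $\eta$ with $\norm{\eta}<\infty$, define
\begin{equation*}
J(\eta)=\mean{h\bigl(We^{\ov{\eta}}\bigr)}\in[0,\infty],\quad\text{and let}\quad J_*=\inf_\eta J(\eta).
\end{equation*}
Since $r\mapsto h(We^r)$ is convex, \eqref{adj} implies
\begin{equation}\label{conv}
J(\eta)\leq J(\zeta)+\mean{(\ov{z}-1)(\eta-\zeta)},\quad\text{where }z=We^{\ov{\eta}},
\end{equation}
provided $\eta,\,\zeta$ and $z$ are square integrable.

Our only assumption is that $J_*$ can be approached at a polynomial rate. Precisely, there are $C,\,\beta>0$ such that, for each $K\geq 1$, some urn field $\eta$ satisfies
\begin{equation}\label{basic}
\norm{\eta}\leq K\quad\text{and}\quad J(\eta)\leq J_*+CK^{-\beta}.
\end{equation}

\begin{thm}\label{main}
Under condition \eqref{basic}, there are $\delta>0$ and a color field $Z$ with the following properties.

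\vspace{0.2cm}

\begin{itemize}
\item[{\bf (a)}] Each $X_i$ is a quasi-martingale, $X_i(s)\overset{a.s.}\longrightarrow Z_i$, and
\begin{equation*}
E\int_s^\infty X_i\,\abs{\ov{Y}_i}\,dr+E\abs{X_i(s)-Z_i}\leq Cs^{-\delta}\quad\text{for all }s\geq 1.
\end{equation*}

\item[{\bf (b)}] $Z_i>0$ and $\ov{Z}_a=1$ a.s. for all $i$ and $a$. Further, $\mean{h(Z)}\leq J_*$.

\vspace{0.2cm}

\item[{\bf (c)}] $Z$ is the a.s. unique minimizer of
\begin{equation*}
\mathcal{K}(z)=\mean{z\log(z/W)}
\end{equation*}
among the color fields $z\geq 0$ such that $\ov{z}=1$. Also, $Z$ is a.s. a function of $W$.
\end{itemize}
\end{thm}

\begin{proof}
Let $D(s)=J(\phi(s))-J_*\geq 0$. Since $\mean{\xi(s)}=1$,
\begin{equation*}
J(\phi(s))=-\mean{\log W}-\mean{\phi(s)}=J(0)-\int_0^sg(r)^2\,dr.
\end{equation*}
Thus, $D'=-g^2$ a.e. and $\int_0^\infty g^2\,dr\leq J(0)<\infty$. By Lemma \ref{mom},
\begin{equation}\label{size}
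\norm{\phi(s)}\leq C+C\int_0^sg\,dr\leq C\bigl(1+\sqrt{s}\bigr).
\end{equation}

\vspace{0.2cm}

{\bf ``$D(s)=\text{O}(s^{-2\delta})$ for some $\delta>0$''.} Fix $s\geq 3$, let $K=s^{1/8}\leq s/2$, and take $\eta$ as in \eqref{basic}. Define
\begin{equation*}
\ell(r)=K+\int_0^rg(u)\,du.
\end{equation*}
Then, $\norm{\phi(r)-\eta}\leq C\ell(r)$ for all $r$, and $\ell(r)\leq Cr$ for $r\geq K$. By \eqref{conv}, \eqref{close} and Lemma \ref{mom},
\begin{equation*}
D(r)\leq CK^{-\beta}+\norm{\ov{\xi}(r)-1}\,\norm{\phi(r)-\eta}\leq CK^{-\beta}+C\bigl(g(r)+e^{-r/2}\bigr)\ell(r).
\end{equation*}
For $r\geq K$, one has $e^{-r/2}\ell(r)\leq CK^{-\beta}$. Hence, there are constants $C_1,\,C_2$, not depending on $s$, such that
\begin{equation}\label{loj}
D(r)-b\leq C_1\,g(r)\,\ell(r)\quad\text{for all }r\geq K,\text{ where }b=C_2K^{-\beta}.
\end{equation}

If $D(s)\leq b$, there is nothing to prove. Otherwise, $D>b$ on $[K,s]$, and \eqref{loj} can be used in two ways. First, since $D$ is non increasing and $g=\ell'$, integration over $[K,s]$ gives
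\begin{equation*}
(s-K)\bigl(D(s)-b\bigr)\leq C_1\,\ell(s)^2/2.
\end{equation*}
Second, $(D-b)'=-g\,\ell'\leq-(D-b)\,\ell'/(C_1\ell)$, so that
\begin{equation*}
D(s)-b\leq D(0)\,\bigl(\ell(K)/\ell(s)\bigr)^{1/C_1}.
\end{equation*}
If $\ell(s)\leq s^{1/4}$, the first bound yields $D(s)-b\leq Cs^{-1/2}$. If $\ell(s)>s^{1/4}$, since $\ell(K)\leq Cs^{1/8}$, the second yields $D(s)-b\leq Cs^{-1/(8C_1)}$. This proves the claim.

\vspace{0.2cm}

{\bf ``The drift is summable''.} Define
\begin{equation*}
H(s)=-\mean{\log\ov{X}(s)}=s+\log p-\mean{\log S}.
\end{equation*}
By Jensen's inequality and $\log(1+Y)\leq Y$, one has $0\leq H\leq g^2$. In the time $s$, the process $S_a$ increases by 1 at rate
\begin{equation*}
R_a=\sum_{i\sim a}N_i(1+\ov{Y}_i)\leq p^2e^s.
\end{equation*}
By \eqref{adj}, $\mean{X\ov{Y}}=\mean{1-\ov{X}}=0$, and therefore
\begin{equation*}
\mean{R/S}=\mean{(1+Y)\,\ov{X(1+\ov{Y})}}=\mean{X(1+\ov{Y})^2}=1+\mean{X\ov{Y}^2}.
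\end{equation*}
Since $\log(1+1/S)\geq 1/S-1/S^2$ and $\mean{S^{-2}}\leq Ce^{-2s}$, it follows that
\begin{equation*}
H'=1-\mean{R\,\log(1+1/S)}\leq-\mean{X\ov{Y}^2}+Ce^{-s}\quad\text{a.e.}
\end{equation*}
Thus, $\int_{2s}^\infty\mean{X\ov{Y}^2}\,dr\leq H(u)+Ce^{-s}$ for every $u\in[s,2s]$. Averaging over $u$,
\begin{equation*}
\int_{2s}^\infty\mean{X\ov{Y}^2}\,dr\leq\frac{1}{s}\int_s^{2s}g^2\,du+Ce^{-s}\leq\frac{D(s)}{s}+Ce^{-s}\leq Cs^{-1-2\delta}
\end{equation*}
for $s\geq 3$. By the Cauchy-Schwarz inequality and $\mean{X}=1$,
\begin{equation*}
\int_{2s}^{4s}\mean{X\abs{\ov{Y}}}\,dr\leq\sqrt{2s}\,\Bigl(\int_{2s}^\infty\mean{X\ov{Y}^2}\,dr\Bigr)^{1/2}\leq Cs^{-\delta}.
\end{equation*}
Sum over dyadic intervals and note that the integrand is bounded, by Lemma \ref{mom}. One obtains $E\int_s^\infty X_i\abs{\ov{Y}_i}\,dr\leq Cs^{-\delta}$ for $s\geq 1$. In view of \eqref{doob}, $X_i$ is a quasi-martingale.

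Next, $\xi_i$ is absolutely continuous with $\xi_i'=\xi_i\ov{Y}_i$, and $E\abs{\xi_i'}=E\bigl\{X_i\abs{\ov{Y}_i}\bigr\}$ by \eqref{close}. Hence $\xi_i(s)$ converges a.s. to some $Z_i$, and $E\abs{\xi_i(s)-Z_i}\leq Cs^{-\delta}$. Since $X_i/\xi_i\overset{a.s.}\longrightarrow 1$ and $\norm{X-\xi}=e^{-s/2}$, point (a) follows.

\vspace{0.2cm}

{\bf ``Identification of $Z$''.} By Fatou's lemma, with $h(0)=\infty$,
\begin{equation*}
\mean{h(Z)}\leq\lim_sJ(\phi(s))=J_*<\infty.
\end{equation*}
In particular, $Z_i>0$ a.s. Since $g^2$ is integrable, there are $s_n\rightarrow\infty$ such that $s_n\,g(s_n)^2\rightarrow 0$. By Lemma \ref{mom}, $\sqrt{s_n}\,\norm{\ov{X}(s_n)-1}\rightarrow 0$. Hence $\ov{Z}=1$, and (b) holds.

Let $\lambda=\lim_s\mean{\phi(s)}=\int_0^\infty g^2\,dr$. If $z\geq 0$ and $\ov{z}=1$, then $z$ is bounded, $\mean{z}=\mean{\xi}=1$ and $\mean{z\ov{\phi}}=\mean{\phi}$. Therefore,
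\begin{equation*}
\mathcal{K}(z)=\mean{\phi(s)}+\mean{z\log\bigl(z/\xi(s)\bigr)-z+\xi(s)}.
\end{equation*}
The last integrand is non negative, so that Fatou's lemma gives
\begin{equation}\label{pyth}
\mathcal{K}(z)\geq\lambda+\mean{z\log(z/Z)-z+Z}.
\end{equation}
On the other hand, by \eqref{close} and \eqref{adj},
\begin{equation*}
\mean{\xi\log(\xi/W)}=\mean{X\ov{\phi}}=\mean{\phi}+\mean{(\ov{X}-1)\,\phi}.
\end{equation*}
By \eqref{size}, the right side converges to $\lambda$ along $(s_n)$. Since $\xi\log(\xi/W)\geq-W$, Fatou's lemma yields $\mathcal{K}(Z)\leq\lambda$. The last term of \eqref{pyth} is strictly positive unless $z=Z$ a.s., and thus $Z$ is the unique minimizer.

Finally, $z=E(Z\mid W)$ is a field with $\ov{z}=1$, and $\mathcal{K}(z)\leq\mathcal{K}(Z)$ by Jensen's inequality. Hence $z=Z$ a.s.
\end{proof}

Two comments may help to place Theorem \ref{main}.

Condition \eqref{basic} does not involve the dynamics. Indeed, replacing $\eta$ by $E(\eta\mid W)$ increases neither $\norm{\eta}$ nor $J(\eta)$. So, it is a statement about an i.i.d. field on $G$.

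The role of \eqref{basic} is to provide a rate. The expected variation of the drift over $[2s,4s]$ has been bounded, essentially, by $\sqrt{D(s)}$. The mere convergence $D(s)\rightarrow 0$ would not make these bounds summable.

\section{Applications}\label{appl}

We now check condition \eqref{basic} for the two models, starting with the simpler one. In both cases, $G$ is any graph as in Section \ref{prel}.

\subsection{Graph-based P\'olya urns}

\begin{cor}\label{graph}
For the linear graph-based urn, there is $\delta>0$ such that
\begin{equation*}
\frac{N_v(t)}{t}\overset{a.s.}\longrightarrow\frac{\Delta}{2}\quad\text{and}\quad E\Bigl\lvert\frac{N_v(t)}{t}-\frac{\Delta}{2}\Bigr\rvert=\text{\rm O}\bigl((\log t)^{-\delta}\bigr)\quad\text{for each }v\in V.
\end{equation*}
\end{cor}
\begin{proof}
Let $T$ be the transition operator of the simple random walk on $G$ and $Q=(I-T)/2$. Averaging a vertex field twice amounts to applying $(I+T)/2=I-Q$. Given $n\geq 1$, define
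\begin{equation*}
w=\log W,\qquad f=\sum_{k=0}^{n-1}Q^kw,\qquad\eta=-\ov{f}.
\end{equation*}
Then, $\norm{\eta}\leq n\norm{w}$ and $w+\ov{\eta}=Q^nw$.

Write $(Q^nw)_o=\sum_vc_vw_v$. Since $Q1=0$, one has $\sum_vc_v=0$. Also, $\abs{c_v}\leq\pi_n(v)\leq 1/2$, where $\pi_n$ is the law at time $n$ of the lazy walk started at $o$. On an infinite connected graph of bounded degree, $\pi_n(o)\leq Cn^{-1/2}$; see Chapter 21 of \cite{LPW}. Hence,
\begin{equation*}
\sum_vc_v^2\leq\pi_{2n}(o)\leq Cn^{-1/2}.
\end{equation*}
Since $\log\Gamma(1+x)\leq\Gamma'(1)\,x+Cx^2$ for $\abs{x}\leq 1/2$, it follows that
\begin{equation*}
J(\eta)=\prod_v\Gamma(1+c_v)-1\leq Cn^{-1/2}.
\end{equation*}
Thus, $J_*=0$ and \eqref{basic} holds with $\beta=1/2$. By Theorem \ref{main}, $\mean{h(Z)}=0$, that is, $Z=1$. It remains to note that $N_v(t)/t=X_v(s)\,(\Delta/2+1/t)$.
\end{proof}

\subsection{WARMs}

Here the number of constraints $\ov{Z}_v=1$ is in general too small to determine $Z$, and part of the initial randomness survives in the limit.

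\begin{cor}\label{warm}
For the linear WARM, condition \eqref{basic} holds with $\beta=1/12$. Hence, there is $\delta>0$ such that, for each $e\in\mathcal{E}$,
\begin{equation*}
\frac{N_e(t)}{t}\overset{a.s.}\longrightarrow\chi_e>0\quad\text{and}\quad E\Bigl\lvert\frac{N_e(t)}{t}-\chi_e\Bigr\rvert=\text{\rm O}\bigl((\log t)^{-\delta}\bigr).
\end{equation*}
Here $\chi=2Z/\Delta$, with $Z$ the minimizer in Theorem \ref{main}(c). In particular, $\sum_{e\ni v}\chi_e=2$ a.s. for each $v\in V$.
\end{cor}

The proof is given in the Appendix, and its outline is as follows. One adds the penalty $\mu\norm{\eta}^2/2$ to $J$. The minimizer $\eta$ has gradient of order 1, up to a change of sign on one side of the bipartition, and it is trivially of order $\mu^{-1/2}$ at most. Any improvement of this exponent is enough. Now, $\mu\eta$ is the divergence of a flow, and linear statistics of this flow fluctuate no more than those of an i.i.d. field. This gives the exponent $2/5$.

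On $\mathbb{Z}$, the two models coincide, so that $\chi_e=1$ by Corollary \ref{graph}. On $\mathbb{Z}^d$ with $d\geq 2$, the limit is random. This is a consequence of the next result, which is the analogue for networks of the a.s. conditional CLT in \cite{BCPR}. As usual, $\mathcal{N}(0,\sigma^2)(f)$ is the integral of $f$ with respect to the centered Gaussian law with variance $\sigma^2$.

\begin{cor}\label{clt}
For the linear WARM, let $e_1,\ldots,e_{2k}$ be the consecutive edges of an even cycle of $G$ and
\begin{equation*}
L_t=\sum_{j=1}^{2k}(-1)^j\log N_{e_j}(t),\qquad L=\sum_{j=1}^{2k}(-1)^j\log\chi_{e_j}.
\end{equation*}
Then, $L$ is distributed as the sum of $k$ independent standard logistic variables. Moreover, for each bounded continuous $f:\mathbb{R}\rightarrow\mathbb{R}$,
\begin{equation*}
E\bigl\{f\bigl(\sqrt{t}\,(L_t-L)\bigr)\mid\mathcal{G}_s\bigr\}\overset{a.s.}\longrightarrow\mathcal{N}\Bigl(0,\,\sum_{j=1}^{2k}\frac{1}{\chi_{e_j}}\Bigr)(f).
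\end{equation*}
\end{cor}
\begin{proof}
Since $\sum_j(-1)^j\ov{\phi}_{e_j}(s)=0$, the alternating sum of the $\log\xi_{e_j}(s)$ does not depend on $s$. Letting $s\rightarrow\infty$ gives $L=\sum_j(-1)^j\log W_{e_j}$. The first claim follows, as the logarithm of the ratio of two independent standard exponentials is standard logistic. Further,
\begin{equation*}
L-L_t=\sum_{j=1}^{2k}(-1)^j\log\frac{e^s\,\xi_{e_j}(s)}{N_{e_j}(t)}.
\end{equation*}
If $\Gamma_n$ is Gamma with shape $n$ and scale 1, then $\sqrt{n}\,\log(\Gamma_n/n)\rightarrow\mathcal{N}(0,1)$ in distribution. Thus, it suffices to apply Lemma \ref{tail} and $N_{e_j}(t)/t\overset{a.s.}\longrightarrow\chi_{e_j}>0$.
\end{proof}

\begin{rem}
We have made no attempt to optimize $\delta$, and we do not determine the fluctuations of a single weight $N_e(t)$. Graphs which are not transitive, or not unimodular, are not covered either, since \eqref{adj} is used throughout.
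\end{rem}

\vspace{0.8cm}

\begin{center}{\bf APPENDIX}\end{center}

\vspace{0.3cm}

In this Appendix, the model is the WARM. So, $\eta$ is indexed by the vertices and $\ov{\eta}_e=(\eta_u+\eta_v)/2$ for $e=\{u,v\}$. Let $B_r=\{v:\abs{v}\leq r\}$. The constants $C$ do not depend on $\mu$.

\begin{lem}\label{mass}
For each $\mu\in(0,1]$, there is a vertex field $\eta$ such that $\eta$ and $z=We^{\ov{\eta}}$ are square integrable,
\begin{equation}\label{el}
\ov{z}_v=1-\mu\,\eta_v\quad\text{a.s. for all }v,
\end{equation}
and, for every finitely supported $f:\mathcal{E}\rightarrow\mathbb{R}$,
\begin{equation}\label{var}
\text{\rm var}\Bigl(\sum_ef_ez_e\Bigr)\leq C\sum_ef_e^2.
\end{equation}
\end{lem}
\begin{proof}
Fix a finite set $\Lambda\subset V$ and let $\mathcal{E}_\Lambda$ be the set of edges meeting $\Lambda$. Among the functions $\eta$ vanishing outside $\Lambda$, let $\eta^\Lambda$ be the minimizer of the strictly convex and coercive function
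\begin{equation*}
\sum_{e\in\mathcal{E}_\Lambda}h\bigl(W_e\,e^{\ov{\eta}_e}\bigr)+\frac{\mu\Delta}{4}\sum_{v\in\Lambda}\eta_v^2.
\end{equation*}
Let $z^\Lambda$ be the corresponding $z$. Then, \eqref{el} holds for $v\in\Lambda$. We claim that, for all $v$ and $e$,
\begin{equation}\label{apriori}
\abs{\eta^\Lambda_v}\leq\frac{1}{\mu}+2\log^+\ov{W}_v\quad\text{and}\quad z^\Lambda_e\leq\Delta\,(1\vee W_e).
\end{equation}
In fact, dropping the superscript, $\eta_v\leq 1/\mu$ by \eqref{el}. If $\eta_v<0$, then $1<\ov{z}_v\leq\ov{W}_v\exp\{(\eta_v+1/\mu)/2\}$, and this gives the first bound. If $\eta\leq 0$ at both endpoints of $e$, then $z_e\leq W_e$. Otherwise, $\ov{z}_v<1$ for some endpoint $v$, and thus $z_e<\Delta$.

\vspace{0.2cm}

{\bf ``The limit $\Lambda\uparrow V$''.} By the Borel-Cantelli lemma, a.s. one has $\ov{W}_v\leq r^2$ on $B_{r+1}$ for all large $r$. Fix one such $r\geq 3$, take $\Lambda,\,\Lambda'\supset B_r$, and let $d=\eta^\Lambda-\eta^{\Lambda'}$. By the mean value theorem, $z_e^\Lambda-z_e^{\Lambda'}=b_e\,\ov{d}_e$ with $0<b_e\leq z_e^\Lambda+z_e^{\Lambda'}$. For $v\in B_r$, subtracting the two equations \eqref{el} yields
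\begin{equation*}
\bigl(2\mu+\ov{b}_v\bigr)\,\abs{d_v}\leq\ov{b}_v\,\max_{u:\{u,v\}\in\mathcal{E}}\abs{d_u}.
\end{equation*}
By \eqref{el} and \eqref{apriori}, $\ov{b}_v\leq C\log r$. On iterating,
\begin{equation*}
\abs{d_o}\leq\Bigl(\frac{C\log r}{2\mu+C\log r}\Bigr)^{r+1}\Bigl(\frac{2}{\mu}+8\log r\Bigr)\longrightarrow 0\quad\text{as }r\rightarrow\infty.
\end{equation*}
The same is true at any other vertex. Hence $\eta^\Lambda$ converges a.s., at each vertex, to a limit $\eta$ not depending on how $\Lambda$ exhausts $V$. Consequently, $\eta$ is a field. It satisfies \eqref{el} and \eqref{apriori}, so that $\eta$ and $z$ are square integrable.

\vspace{0.2cm}

{\bf ``The variance bound''.} By \eqref{apriori} and dominated convergence, it is enough to prove \eqref{var} for $z=z^\Lambda$, with $f$ supported by $\mathcal{E}_\Lambda$. Let $A$ be the $\mathcal{E}_\Lambda\times\Lambda$ matrix such that $A\eta=\ov{\eta}$, and let $w=\log W$, $\kappa=\mu\Delta/2$, $M=\text{diag}(z_e)$. Equation \eqref{el} reads $A^\top(z-1)+\kappa\eta=0$. By the implicit function theorem, $\eta$ is a smooth function of $w$, and
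\begin{equation*}
dz=M\,(dw+A\,d\eta),\qquad d\eta=-\kappa^{-1}A^\top dz.
\end{equation*}
Thus, the Jacobian of $w\mapsto z$ is
\begin{equation*}
M^{1/2}\,\Theta\,M^{1/2},\quad\text{where }\,\Theta=\bigl(I+\kappa^{-1}M^{1/2}AA^\top M^{1/2}\bigr)^{-1}.
\end{equation*}
Since $\Theta$ is a symmetric contraction, $F=\sum_ef_ez_e$ satisfies
\begin{equation}\label{grad}
\sum_e\frac{1}{z_e}\Bigl(\frac{\partial F}{\partial w_e}\Bigr)^2=\bigl\lvert\Theta M^{1/2}f\bigr\rvert^2\leq\sum_ez_ef_e^2.
\end{equation}

Next, let $u$ be a $C^1$ function on $(0,\infty)$ with $u(1)=0$. Integration by parts and the Cauchy-Schwarz inequality give Hardy's inequalities
\begin{equation*}
\int_0^1u^2\,dx\leq 4\int_0^1x^2(u')^2\,dx,\qquad\int_1^\infty u^2e^{-x}\,dx\leq 4\int_1^\infty(u')^2e^{-x}\,dx.
\end{equation*}
Therefore, $\text{var}\,u(W_e)\leq 12\,E\bigl\{(1\wedge W_e)^2u'(W_e)^2\bigr\}$ for every $C^1$ function $u$. Since the $W_e$ are independent, the Efron-Stein inequality, together with \eqref{apriori} and \eqref{grad}, implies
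\begin{equation*}
\text{var}\,F\leq 12\sum_eE\Bigl\{\frac{(\partial F/\partial w_e)^2}{(1\vee W_e)^2}\Bigr\}\leq 12\,\Delta\sum_ef_e^2\,Ez_e\leq 24\,\Delta^2\sum_ef_e^2.
\end{equation*}
\end{proof}

\begin{lem}\label{gain}
The field $\eta$ of Lemma \ref{mass} satisfies
\begin{equation*}
E\abs{\eta_o}\leq C\mu^{-2/5}\quad\text{and}\quad J(\eta)\leq J(\zeta)+\frac{\mu}{4}\,\norm{\zeta}^2
\end{equation*}
for each square integrable vertex field $\zeta$.
\end{lem}
\begin{proof}
The second inequality follows from \eqref{conv} and \eqref{el}, since $\eta(\zeta-\eta)\leq\zeta^2/4$. Taking $\zeta=0$ and using $\abs{\log z}\leq h(z)+1$, one obtains $\mean{\abs{\ov{\eta}}}\leq C$. Hence,
\begin{equation}\label{lip}
\abs{E\eta_o}\leq C\quad\text{and}\quad E\abs{\eta_u+\eta_v}\leq C\,\text{ for each edge }\{u,v\}.
\end{equation}
If $G$ is not bipartite, there is an odd cycle through $o$. Then $2\eta_o$ is an alternating sum of terms $\eta_u+\eta_v$, and $E\abs{\eta_o}\leq C$.

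Suppose $G$ is bipartite and let $\psi_v=(-1)^{\abs{v}}\eta_v$. By \eqref{lip}, $E\abs{\psi_v-\psi_o}\leq C\abs{v}$. For each integer $r\geq 1$, consider the probability on $V$ given by
\begin{equation*}
\rho_v=\frac{(r-\abs{v})^+}{n_r},\quad\text{where }n_r=\sum_{j=0}^{r-1}\text{card}(B_j)\geq\frac{r^2}{2}.
\end{equation*}
For $r\geq 2$,
\begin{equation*}
\sum_{\{u,v\}\in\mathcal{E}}(\rho_u-\rho_v)^2\leq\Delta\,\frac{n_r-n_{r-1}}{n_r^2}\leq\Delta\Bigl(\frac{1}{n_{r-1}}-\frac{1}{n_r}\Bigr).
\end{equation*}
Given an integer $k\geq 1$, the right side has sum at most $2\Delta k^{-2}$ over $k<r\leq 2k$. So, we can fix $r\leq 2k$ for which it is at most $2\Delta k^{-3}$.

Let $\Psi=\sum_v\rho_v\psi_v$. Then, $E\abs{\Psi-\psi_o}\leq Ck$ and $\abs{E\Psi}\leq\abs{E\eta_o}\leq C$. By \eqref{el},
\begin{equation*}
\Psi=\frac{1}{\mu}\sum_v(-1)^{\abs{v}}\rho_v-\frac{1}{\mu\Delta}\sum_{e=\{u,v\}}(-1)^{\abs{u}}(\rho_u-\rho_v)\,z_e.
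\end{equation*}
Thus, $\text{var}\,\Psi\leq C\mu^{-2}k^{-3}$ by \eqref{var}. It follows that
\begin{equation*}
E\abs{\eta_o}\leq C\bigl(k+\mu^{-1}k^{-3/2}\bigr),
\end{equation*}
and it suffices to take $k=\lceil\mu^{-2/5}\rceil$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{warm}}]
For $K\geq 1$, let $m(K)$ be the infimum of $J$ over the vertex fields bounded in absolute value by $K$.

Given a square integrable vertex field $\zeta$, let $\zeta^*=(-K)\vee\zeta\wedge K$. Truncation is odd, non decreasing and 1-Lipschitz. Hence, $\zeta^*_u+\zeta^*_v$ lies between 0 and $\zeta_u+\zeta_v$. By convexity, for each edge $e=\{u,v\}$,
\begin{equation*}
h\bigl(W_e\,e^{\ov{\zeta^*}_e}\bigr)\leq h\bigl(W_e\,e^{\ov{\zeta}_e}\bigr)+h(W_e)\,I_{\{\abs{\zeta_u}\vee\abs{\zeta_v}>K\}}.
\end{equation*}
Since $h(W_e)$ is square integrable, this yields
\begin{equation}\label{trunc}
m(K)\leq J(\zeta)+C\,P\bigl(\abs{\zeta_o}>K\bigr)^{1/2}.
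\end{equation}
In particular, $m(K)\downarrow J_*$ as $K\rightarrow\infty$.

Now apply \eqref{trunc} to the field $\eta$ of Lemma \ref{mass}. By Lemma \ref{gain} and Markov's inequality,
\begin{equation*}
m(K)\leq J(\eta)+C\mu^{-1/5}K^{-1/2}\leq m(2K)+\mu K^2+C\mu^{-1/5}K^{-1/2}.
\end{equation*}
The choice $\mu=K^{-25/12}$ gives $m(K)-m(2K)\leq CK^{-1/12}$. Therefore,
\begin{equation*}
m(K)-J_*=\sum_{j\geq 0}\bigl\{m(2^jK)-m(2^{j+1}K)\bigr\}\leq CK^{-1/12},
\end{equation*}
and condition \eqref{basic} holds with $\beta=1/12$. The remaining statements follow from Theorem \ref{main}, since $N_e(t)/t=X_e(s)\,(2/\Delta+1/t)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} Athreya K.B., Karlin S. (1968) Embedding of urn schemes into continuous time Markov branching processes and related limit theorems, {\em Ann. Math. Statist.}, 39, 1801--1817.

\bibitem{AN} Athreya K.B., Ney P.E. (1972) {\em Branching processes}, Springer.

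\bibitem{BBCL} Bena\"im M., Benjamini I., Chen J., Lima Y. (2015) A generalized P\'olya's urn with graph based interactions, {\em Random Structures Algorithms}, 46, 614--634.

\bibitem{BCPR} Berti P., Crimaldi I., Pratelli L., Rigo P. (2009) A central limit theorem and its applications to multicolor randomly reinforced urns, arXiv:0904.0932.

\bibitem{CL} Chen J., Lucas C. (2014) A generalized P\'olya's urn with graph based interactions: convergence at linearity, {\em Electron. Commun. Probab.}, 19.

\bibitem{CH} Couzini\'e Y., Hirsch C. (2021) Weakly reinforced P\'olya urns on countable networks, {\em Electron. Commun. Probab.}, 26.

\bibitem{Cs} Csisz\'ar I. (1975) $I$-divergence geometry of probability distributions and minimization problems, {\em Ann. Probab.}, 3, 146--158.

\bibitem{GO} Gloria A., Otto F. (2011) An optimal variance estimate in stochastic homogenization of discrete elliptic equations, {\em Ann. Probab.}, 39, 779--856.

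\bibitem{HHK} Hirsch C., Holmes M., Kleptsyn V. (2021) Absence of WARM percolation in the very strong reinforcement regime, {\em Ann. Appl. Probab.}, 31, 199--217.

\bibitem{HHKR} van der Hofstad R., Holmes M., Kuznetsov A., Ruszel W. (2016) Strongly reinforced P\'olya urns with graph-based competition, {\em Ann. Appl. Probab.}, 26, 2494--2539.

\bibitem{KMS} Kious D., Mailler C., Schapira B. (2021) The trace-reinforced ants process does not find shortest paths, arXiv:2106.10559.

\bibitem{LPW} Levin D.A., Peres Y., Wilmer E.L. (2009) {\em Markov chains and mixing times}, American Mathematical Society.

\bibitem{L} Lima Y. (2016) Graph-based P\'olya's urn: completion of the linear case, {\em Stoch. Dyn.}, 16.

\bibitem{LP} Lyons R., Peres Y. (2016) {\em Probability on trees and networks}, Cambridge University Press.

\bibitem{M} Meyer P.-A. (1971) D\'emonstration simplifi\'ee d'un th\'eor\`eme de Knight, {\em S\'eminaire de Probabilit\'es V}, Lecture Notes in Math., 191, 191--195.

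\bibitem{Q} Qin S. (2026) Homogenization of weakly reinforced P\'olya urns on countable networks, arXiv:2610.11780.

\end{thebibliography}

\end{document}
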